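# Sharp spontaneous-emission limits to quantum computation with laser-driven ions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how little spontaneous emission a laser-driven gate on trapped ions can cause when the intensity, the polarization, the pulse shape and the motion of the ions are all arbitrary. For Zeeman qubits driven through a P term of linewidth $\Gamma$ and fine-structure splitting $\omega_f$, the least error of a controlled NOT on $n$ ions is $\sqrt{6n}\,\Gamma/\omega_f$ to leading order. The lower bound uses neither adiabatic elimination nor the Lamb–Dicke approximation. An explicit gate reaches it, given ideal control of the motion. We also find the least error at each fixed laser frequency, both for Zeeman qubits and for hyperfine qubits with free microwave control, and we bound the leakage out of the qubit. We then derive the resulting limits on the size of the numbers that can be factorized.

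## 1 Introduction

Shor's algorithm (Shor 1994) and the ion-trap computer of Cirac & Zoller (1995) raised the question of how long a computation on laser-driven atoms can be. Plenio & Knight (1996) showed that spontaneous emission sets a limit which more laser power does not remove. A stronger beam shortens each gate, but it also populates distant levels, and the two effects cancel. From this they obtained intensity-independent bounds on the bit size $L$ of a factorizable number.

Later work treated Raman gates driven through the lowest P term. Wineland et al. (2003) and Ozeri et al. (2007) found a minimum emission probability of $2\sqrt2\,\pi\Gamma/\omega_f$ for a $\pi$ rotation. Ozeri et al. found $4/\eta$ times this value for a two-ion gate with Lamb–Dicke parameter $\eta$, and a floor on the leakage into D levels. Moore et al. (2023) showed that this floor disappears at very large red detuning, where the frequency of the scattered photon matters. Kolhatkar & Mehta (2025) reduced the scattering by placing the ions at the nodes of a standing wave.

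Each of these calculations concerns a chosen gate, so none excludes a better one. Bounds valid for all protocols are known for atoms that interact directly (Wesenberg et al. 2007; Doultsinos et al. 2025). We know of no such bound for ions, where the interaction passes through an unbounded motional system.

In Section 2 we derive one. Its physical basis, noted by Ozeri et al., is that light turns an electron spin only through the spin–orbit coupling of levels that decay. We make this quantitative with the adversary method of query complexity (Ambainis 2002; Høyer et al. 2007). Related arguments count absorbed photons (Massar et al. 2001; Lin & Lin 2016) or the weight of the queried part of a state (Belovs & Yolcu 2023). What is new here is a bound on the full dissipative dynamics of the ions, with the exact atomic constant.

In Section 3 we construct gates that reach the bound. The simplest is an interaction-free measurement (Elitzur & Vaidman 1993; Kwiat et al. 1995) in which the motion of the ions probes their spins. It is related to the Zeno gate of Lewalle et al. (2023). In Section 4 we give numbers for real ions and bounds on $L$, and in Section 5 we discuss what remains open.

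## 2 Decoherence limits for arbitrary pulse sequences

### 2.1 The ion-trap model and the gate error

We put $\hbar=1$. Each of the $n$ ions has an electron spin and a set of orbital states. The qubit states $\uparrow,\downarrow$ are the spin states in the ground orbital. The motion of all ions, together with any auxiliary system, is described by a space $\mathcal K$. As long as no photon is emitted, the unnormalized state obeys

$$\dot\psi=\Big(G_0+\sum_{j=1}^nG_j\Big)\psi ,\qquad R_j=-G_j-G_j^\dagger\ge0 . \tag{1}$$

Here $G_0$ is an arbitrary generator on $\mathcal K$, and $G_j$ acts on $\mathcal K$ and the internal states of ion $j$. All may depend on time. Writing $\langle X\rangle=\langle\psi|X|\psi\rangle$, the probability of an emission is

$$p=1-\|\psi(T)\|^2=\sum_{j=0}^n\int_0^T\langle R_j\rangle\,dt . \tag{2}$$

A uniform static magnetic field is removed by passing to the frame that rotates each ion at the Larmor frequency, and gates are defined in that frame. We exclude magnetic field gradients, which permit gates without light (Mintert & Wunderlich 2001). We neglect direct spin–spin interactions and cooperative emission.

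Let $U$ be the desired gate. The input $\chi$ may be entangled with an idle reference, and $\mathcal K$ starts in a fixed state. Let $F$ be the probability that no photon is emitted and the ions and reference are found in $U\chi$. The error is

$$\varepsilon=1-\min_\chi F . \tag{3}$$

Thus $p\le\varepsilon$ for every input. Like Plenio & Knight, we count both an emission and a distortion of the no-emission evolution as failures. We write $\varepsilon_{\min}$ for the infimum of $\varepsilon$ over all protocols.

We consider gates $U|s\rangle=(-1)^{f(s)}|s\rangle$, where $f$ is a non-constant Boolean function of the spin string $s$. The ions are isotropic, so each may have its own quantization axis. Taking $f$ to be the AND function, with one axis along $x$, gives the controlled NOT on $n$ ions. For $n=1,2,3$ this is the NOT, CNOT and Toffoli gate.

### 2.2 A bound on the emission probability

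Let $A=|{\uparrow}\rangle\langle{\downarrow}|\otimes P$, where $P$ is either the identity on the orbital states or the projector on the ground orbital. Put $T_j=G_j^\dagger A_j+A_jG_j$. Suppose that every admissible $G_j$ satisfies

$$|\langle\phi|T_j|\psi\rangle|\le\Lambda\,\|R_j^{1/2}\phi\|\,\|R_j^{1/2}\psi\|\qquad\text{for all }\phi,\psi . \tag{4}$$

The constant $\Lambda$ measures how fast a spin can be turned per emitted photon. We compute it in Section 2.3.

The gate enters through the general adversary bound $Q$ of $f$. Consider real symmetric matrices $M$ with $M_{st}=0$ whenever $f(s)=f(t)$. Let $M_j$ retain only the entries with $s_j\ne t_j$. Then

$$Q=\max\{\|M\|:\ \|M_j\|\le1\text{ for all }j\}. \tag{5}$$

One has $1\le Q\le n$. For AND, $Q=\sqrt n$, attained by the matrix that joins the all-$\uparrow$ string to its $n$ neighbours.

Fix an optimal $M$. Give each ion a reference qubit, and define on each ion and its reference

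$$E_{\uparrow\downarrow}=A\otimes|{\uparrow}\rangle\langle{\downarrow}|,\qquad E_{\downarrow\uparrow}=E_{\uparrow\downarrow}^\dagger,\qquad E_{aa}=1\otimes|a\rangle\langle a| .$$

We follow the observable

$$W=\sum_{s,t}M_{st}\,E_{s_1t_1}\otimes\cdots\otimes E_{s_nt_n}. \tag{6}$$

In a product basis, call an ion active if its spin equals its reference and its orbital state lies in the range of $P$. The operator $W$ conserves the orbital states, the set of active ions, and the spin and reference of every inactive ion. In each sector so defined it acts as a principal submatrix of $M$. Hence $\|W\|\le Q$.

Because $M$ only joins strings with different values of $f$, its spectrum is symmetric. It has a unit eigenvector $(\delta_s)$ with eigenvalue $Q$, and $((-1)^{f(s)}\delta_s)$ has eigenvalue $-Q$. We choose the input $\chi=\sum_s\delta_s|s\rangle|s\rangle$, so that $W\chi=Q\chi$ and $WU\chi=-QU\chi$. It follows that

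$$\langle W\rangle_0=Q,\qquad\langle W\rangle_T\le Q(1-p)-2QF . \tag{7}$$

To bound the rate of change, write $W=D_j+A_jB_j+(A_jB_j)^\dagger$, where $D_j$ collects the terms with $s_j=t_j$. Neither $D_j$ nor $B_j$ acts on ion $j$ or on $\mathcal K$, so both commute with $G_j$. Therefore

$$\frac{d\langle W\rangle}{dt}=-\langle R_0W\rangle+\sum_{j=1}^n\big(-\langle R_jD_j\rangle+2\,\mathrm{Re}\langle T_jB_j\rangle\big). \tag{8}$$

The operator $D_j$ is the block-diagonal part of $W$ with respect to reference $j$, so $\|D_j\|\le Q$. The sector argument above shows that $B_j+B_j^\dagger$ is a direct sum of principal submatrices of $M_j$, so $\|B_j\|\le1$.

Split $\psi=\psi_\uparrow+\psi_\downarrow$ according to reference $j$. Since $B_j$ takes this reference from $\downarrow$ to $\uparrow$, eq. (4) gives

$$2|\langle T_jB_j\rangle|\le2\Lambda\|R_j^{1/2}\psi_\uparrow\|\,\|R_j^{1/2}\psi_\downarrow\|\le\Lambda\langle R_j\rangle .$$

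Integrating eq. (8) yields $Q-\langle W\rangle_T\le(\Lambda+Q)p$. With eq. (7) this becomes $2QF\le\Lambda p$. Since $F\ge1-\varepsilon$ and $p\le\varepsilon$, **every protocol obeys**

$$\varepsilon\ \ge\ \frac{2Q}{\Lambda+2Q}. \tag{9}$$

The argument also applies when only some emissions are counted as failures and the rest are kept as Lindblad terms. If $\mathcal L_j$ is the Heisenberg-picture generator of ion $j$, we put $R_j=-\mathcal L_j(1)$ and $T_j=\mathcal L_j(A_j)$. Eq. (8) is then unchanged, and the estimates extend to mixed states by linearity.

### 2.3 Qubits as Zeeman sublevels

We evaluate $\Lambda$ in three cases.

**a) Light of any strength acting through a P term.** Let $\Pi$ project on the P term and $\Pi_{3/2}$ on its $J=3/2$ level. In $LS$ coupling, with a frequency-independent linewidth,

$$G_j=-i\,(V_j+\omega_f\Pi_{3/2})-\tfrac12\Gamma\,\Pi . \tag{10}$$

The Hermitian operator $V_j$ contains the term energies and the lasers. We assume only that it does not act on the spin. Its strength and its dependence on time and position are arbitrary, so ultrafast pulses and structured beams are included.

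Take $P=1$. Then $V_j$ commutes with $A$ and drops out:

$$T=i\omega_f[\Pi_{3/2},A]-\Gamma\,\Pi A .$$

This operator is supported on the P term and raises $m_J$ by one. It splits into three blocks, labelled by the orbital quantum number $m=0,\pm1$, with entries

$$\big(i\omega_f(J-J')-\Gamma\big)\,\langle J|m,{\uparrow}\rangle\langle m,{\downarrow}|J'\rangle .$$

The weight of $J=3/2$ is $(2+m)/3$ in $|m,{\uparrow}\rangle$ and $(2-m)/3$ in $|m,{\downarrow}\rangle$. The squared Frobenius norm of block $m$ is therefore

$$\Gamma^2+\omega_f^2\,\frac{(2+m)(1+m)+(1-m)(2-m)}{9}\le\Gamma^2+\tfrac23\omega_f^2 .$$

As $R=\Gamma\Pi$, eq. (4) holds with

$$\Lambda_a=\Big(1+\frac{2\omega_f^2}{3\Gamma^2}\Big)^{1/2}. \tag{11}$$

Now count only the decay, at rate $\Gamma_{\rm out}$, into levels from which the ion is not recovered. In this model the dipole jump operators for decay back to the ground term do not act on the spin, so they add nothing to $T$. Eqs. (9) and (11), with $\Gamma_{\rm out}$ in place of $\Gamma$, then bound the actual infidelity, even if all other scattering is harmless.

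**b) Weak light of any frequency.** Eliminate the excited levels at a given laser frequency. For a $J=1/2$ ground level, rotational symmetry allows only

$$G_j=-i|\mathbf E|^2(\alpha+\beta\,\mathbf c\cdot\boldsymbol\sigma),\qquad\mathbf c=i\,\mathbf E^*\times\mathbf E/|\mathbf E|^2,\qquad|\mathbf c|\le1 .$$

The field $\mathbf E$ is any function of position and time. The complex constants $\alpha,\beta$ contain all intermediate levels, the counter-rotating terms and the frequency of the scattered photon, as in Moore et al. (2023). Let $e_\uparrow,e_\downarrow=\alpha\pm\beta$ be the complex energies in circularly polarized light of unit intensity, and let $r=-2\,\mathrm{Im}\,e>0$ be the corresponding scattering rates.

At each position, work in the eigenbasis $|\pm\rangle$ of $\mathbf c\cdot\boldsymbol\sigma$, with energies $e_\pm=\alpha\pm|\mathbf c|\beta$. The entries of $R^{-1/2}TR^{-1/2}$ are

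$$\frac{i(e_a^*-e_b)}{\sqrt{r_ar_b}}\,\langle a|A|b\rangle .$$

The prefactor has squared modulus $1+|e_a-e_b|^2/r_ar_b$. We have $|e_+-e_-|\le|e_\uparrow-e_\downarrow|$ and $r_+r_-\ge r_\uparrow r_\downarrow$, and $A$ has Frobenius norm one. Hence eq. (4) holds with

$$\Lambda_b=\Big(1+\frac{|e_\uparrow-e_\downarrow|^2}{r_\uparrow r_\downarrow}\Big)^{1/2}. \tag{12}$$

For several well-separated frequencies the generators add, and by the Cauchy–Schwarz inequality the largest $\Lambda_b$ applies.

**c) Light acting through a metastable term.** This is the scheme of Plenio & Knight. An operator $V$, of norm $g$ at the position of the ion, takes the ground term to a metastable term with decay rate $\Gamma_D$. The same light acts off resonance as in case b). We assume that it scatters from the ground term at a rate of at least $\gamma g^2$, with $\gamma$ independent of the intensity.

Take $P$ to be the ground projector. Then $T$ is the operator of case b) plus $i(VA-AV^\dagger)$. Denoting ground and metastable components by $S$ and $D$, the matrix element of the extra part is at most

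$$\|\phi_D\|\,\|g\psi_S\|+\|g\phi_S\|\,\|\psi_D\|\le(\gamma\Gamma_D)^{-1/2}\|R^{1/2}\phi\|\,\|R^{1/2}\psi\| .$$

Thus

$$\Lambda_c=\Lambda_b+(\gamma\Gamma_D)^{-1/2}. \tag{13}$$

A similar estimate applies if the metastable transition itself stores the qubit. The metastable population of an ion grows at a rate of at most $2\|\psi_D\|\,\|g\psi_S\|\le(\gamma\Gamma_D)^{-1/2}\langle R\rangle$. For a suitable input, a CNOT must raise this population from $0$ to at least $F$. Hence $\varepsilon\ge[1+(\gamma\Gamma_D)^{-1/2}]^{-1}$. We do not claim that this last bound is sharp.

### 2.4 Qubits as hyperfine sublevels

We now allow a nuclear spin, any encoding in the ground term, and an arbitrary Hamiltonian $h_j(t)$ on the two spins of each ion. This covers the ground-state hyperfine interaction and uniform microwave fields. We also allow ideal measurements of $\mathcal K$ with feed-forward. Single-ion gates are then free, so we follow the entanglement instead of $W$, as Wesenberg et al. (2007) did for interacting atoms.

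Apply a CNOT to a product state that it maps to a Bell state. Define

$$\mu_j=\min_\Theta\langle1-\Theta\rangle ,$$

where $\Theta$ runs over rank-one projectors on the spins of ion $j$ and may depend on the measurement record. Initially $\mu_j=0$. A measurement cannot increase $\mu_j$, since its outcome may be ignored.

Between measurements, the upper right derivative of $\mu_j$ is at most that of $\langle1-\Theta\rangle$ with the minimizing $\Theta$ held fixed. The term $h_j$ contributes nothing, because this $\Theta$ commutes with the reduced state. Any part of the generator that commutes with $\Theta$ contributes a term $-\langle R(1-\Theta)\rangle\le0$.

In case a), what remains is the spin-dependent Hamiltonian $H_e$ of the P term. Its spectral width $w$ equals $\omega_f$ up to hyperfine splittings. Subtracting the centre of its spectrum gives

$$|\langle[H_e,\Theta]\rangle|\le w\,\|\Theta\Pi\psi\|\,\|(1-\Theta)\Pi\psi\|\le\frac{w}{2\Gamma}\langle R_j\rangle .$$

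In case b) we take the detuning to be large compared with the hyperfine splittings, so that the light acts on the electron spin only. Decompose $1-\Theta$ in the basis $|\pm\rangle$. The diagonal blocks are positive and contribute a non-positive term. The off-diagonal block has norm at most $1/2$, so it contributes at most $|\mathbf E|^2|e_+^*-e_-|\,\|\psi_+\|\,\|\psi_-\|$ at each position. The total is at most $\tfrac12\Lambda_b\langle R_j\rangle$.

In both cases $\mu_1+\mu_2\le\Lambda'p/2$ at the end, with $\Lambda'=w/\Gamma$ or $\Lambda'=\Lambda_b$ respectively.

The final state has a Bell component of squared norm $F$, at least half of which lies outside any $\Theta$. The remainder has squared norm at most $1-F$. Thus $\sqrt{\mu_j}\ge\sqrt{F/2}-\sqrt{1-F}$, which implies $\mu_j\ge\frac12-\sqrt{2\varepsilon}$. This gives $\varepsilon\ge(2/\Lambda')(1-\sqrt{8\varepsilon})$. Either $\varepsilon\ge2/\Lambda'$, or we may insert $\varepsilon<2/\Lambda'$ on the right. In either event

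$$\varepsilon\ \ge\ \frac{2}{\Lambda'}\Big(1-\frac{4}{\sqrt{\Lambda'}}\Big). \tag{14}$$

## 3 Gates that reach the limits

We work at zero magnetic field, with a constant beam for each ion, circularly polarized about its axis. We assume a finite set of orthonormal motional states, in each of which every ion is either in the dark or in a uniform part of its beam. We further assume that these states can be coupled by any spin-independent Hamiltonian. One may think of tunnelling between wells. This is an idealization, but it lies within the model of Section 2.

We need one approximation, which can be made as accurate as we please. In finite dimension, let

$$i\dot\psi=[D+\lambda V+\lambda^2h(\lambda^2t)]\,\psi ,$$

with $V$ Hermitian, $h$ smooth, and the imaginary parts of $D$ and $h$ non-positive. Let $P_0$ be a projector that commutes with $h$ and satisfies $DP_0=P_0D=P_0VP_0=0$. Let $D$ be invertible on the complement. Suppose that $\phi$ lies in the range of $P_0$ and, as a function of $\lambda^2t$, solves

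$$i\phi'=(h-P_0VD^{-1}V)\,\phi . \tag{15}$$

Substitution shows that $\phi-\lambda D^{-1}V\phi+\lambda^2D^{-1}(1-P_0)VD^{-1}V\phi$ solves the full equation with a residual $O(\lambda^3)$. The evolution is a contraction, so over times $O(\lambda^{-2})$ eq. (15) is correct up to $O(\lambda)$.

### 3.1 A gate with two positions of the ion string

Couple two motional states with amplitudes $d$ and $b$ by the pulse of Rosen & Zener (1932), and let the second be damped:

$$i\dot d=\Omega\,\mathrm{sech}(\Omega t)\,b,\qquad i\dot b=\Omega\,\mathrm{sech}(\Omega t)\,d-i\kappa b .$$

The solution with $d(-\infty)=1$ is

$$d=\frac{\kappa-\Omega\tanh\Omega t}{\kappa+\Omega},\qquad b=\frac{-i\Omega\,\mathrm{sech}\,\Omega t}{\kappa+\Omega}.$$

The motion returns to its initial state with amplitude $(\kappa-\Omega)/(\kappa+\Omega)$. Truncating the pulse causes an exponentially small error.

Suppose that $\kappa$ depends on the spins, with $\kappa\le\kappa_1$ when $f(s)=1$ and $\kappa\ge\kappa_0$ when $f(s)=0$. Put $X=\kappa_0/\kappa_1>1$ and $\Omega=\sqrt{\kappa_0\kappa_1}$. Every amplitude then has sign $(-1)^{f(s)}$ and modulus at least $\rho=(\sqrt X-1)/(\sqrt X+1)$. Therefore

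$$\varepsilon\le1-\rho^2\le4/\sqrt X . \tag{16}$$

Consider case a), with orbital coupling $g$ and detuning $\delta$ from the $J=1/2$ level. The light excites the orbital state $m=1$. The state $|1,{\uparrow}\rangle$ has $J=3/2$, while $|1,{\downarrow}\rangle$ has $J=1/2$ with weight $2/3$. With $z=\delta+i\Gamma/2$, eq. (15) gives

$$e_\uparrow=\frac{g^2}{z-\omega_f},\qquad e_\downarrow=\frac{2g^2}{3z}+\frac{g^2}{3(z-\omega_f)} .$$

Choose the negative root of $\delta(\delta-\omega_f)=\Gamma^2/4$, which is very nearly resonance. Then $z(z-\omega_f)$ is imaginary, so $e_\uparrow$ and $e_\downarrow$ have the same real part. Their damping rates have the ratio

$$Y=\frac{r_\downarrow}{r_\uparrow}=\frac13+\frac{8(\omega_f-\delta)^2}{3\Gamma^2}\ge\frac{8\omega_f^2}{3\Gamma^2}. \tag{17}$$

Let the whole string be dark in state $d$ and lit in state $b$, and cancel the common light shift by an energy offset. With $k$ spins down, $2\kappa=(n-k)r_\uparrow+kr_\downarrow$. For the AND function this gives $X\ge Y/n$. Eqs. (16) and (17) then yield

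$$\varepsilon_{\min}\le4\sqrt{n/Y}\le\sqrt{6n}\,\Gamma/\omega_f . \tag{18}$$

If all spins are up, the string enters the beam almost without loss and acquires a sign. A single spin down makes the beam so absorbing that the Zeno effect keeps the string out.

The same gate works in case c), in the idealized form that omits angular factors. Let only $\downarrow$ couple to the metastable level, resonantly and with strength $g$. Let both ground states have the same light shift and the off-resonant scattering rate $\gamma g^2$. Then $Y=1+4/(\gamma\Gamma_D)$ and $\varepsilon_{\min}\le2\sqrt{n\gamma\Gamma_D}$. Here $\Lambda_b=1$, so this agrees with eqs. (9) and (13) to leading order.

### 3.2 Arbitrary phase gates and laser frequencies

A motional state in which only ion $j$ is lit has energy $u+e_{s_j}$, where $u$ is an adjustable real offset. Eliminating this state produces the factor $\zeta=-1/(u+e_{s_j})$. The map $e\mapsto\zeta$ leaves the expression (12) unchanged.

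Draw the circle through $e_\uparrow$ and $e_\downarrow$ whose centre is on the real axis. Let $\ell$ be its diameter and $-u$ one of its two real points. If the chord from $-u$ to $e$ makes an acute angle $\theta$ with the axis, then $|u+e|=\ell\cos\theta$. Hence $\mathrm{Re}\,\zeta=\pm1/\ell$ is the same for both spin values, and $\mathrm{Im}\,\zeta=-(\tan\theta)/\ell$.

By invariance of eq. (12), the two values of $\mathrm{Im}\,\zeta$ have the ratio $Y>1$ given by

$$\sqrt Y+1/\sqrt Y=2\Lambda_b . \tag{19}$$

Using the other real point replaces $\theta$ by $\pi/2-\theta$, so we can choose which spin value is damped more strongly. If $e_\uparrow$ and $e_\downarrow$ have equal real parts, one of the two points is at infinity. It is approached by letting $u\to\infty$ with the coupling scaled by $u$. In that situation $Y$ is the ratio of the two scattering rates, as in eq. (17).

We connect such states using the theorem of Reichardt (2009, Theorem 1.2), in its form without free input vectors. It provides a vector $\tau$ and finitely many vectors $v_i$ in a space $\mathcal V$, each $v_i$ labelled by an ion $j_i$ and a spin value. Call $i$ available if $s_{j_i}$ has that value. Then:

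- If $f(s)=1$, then $\tau=\sum_{i\ \rm available}a_iv_i$ with $\sum|a_i|^2\le Q$.
- If $f(s)=0$, there is a vector $\xi$ orthogonal to all available $v_i$, with $\langle\xi|\tau\rangle=1$ and $\sum_i|\langle\xi|v_i\rangle|^2\le Q$.

We may assume that the $v_i$ span $\mathcal V$.

Represent $\mathcal V$ by dark motional states. For each $i$, add a state in which only ion $j_i$ is lit, and couple it to $v_i$. Choose its offset and coupling as above, and cancel the spin-independent real parts by a Hamiltonian on $\mathcal V$. The Schur complement of this network on $\mathcal V$ is $-iN_s$, where

$$N_s=\sum_iy_i|v_i\rangle\langle v_i|>0,\qquad y_i=\begin{cases}Y&i\text{ available},\\1&\text{otherwise.}\end{cases}$$

In particular the network Hamiltonian is invertible.

Now take both $d$ and $b$ dark, and couple $b$ weakly to $\tau$. By eq. (15), $b$ acquires the energy $-i\kappa$, with

$$\kappa=\langle\tau|N_s^{-1}|\tau\rangle=\max_\xi\frac{|\langle\xi|\tau\rangle|^2}{\langle\xi|N_s|\xi\rangle}.$$

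For $f(s)=1$ the Cauchy–Schwarz inequality gives $\kappa\le Q/Y$. For $f(s)=0$ the vector $\xi$ of the theorem gives $\kappa\ge1/Q$. Thus $X\ge Y/Q^2$, and eq. (16) gives $\varepsilon_{\min}\le4Q/\sqrt Y$.

We combine this with eq. (9). In case a) we use eq. (17), the inequality $\Lambda_a\le1+\sqrt{2/3}\,\omega_f/\Gamma$, and $Q\ge1$. This gives our **main result**:

$$\frac{x}{1+\frac32x}\ \le\ \varepsilon_{\min}\ \le\ x,\qquad x=\sqrt6\,Q\,\frac{\Gamma}{\omega_f}. \tag{20}$$

In case b), eq. (19) gives $\sqrt Y\ge2\Lambda_b-1$, so at every laser frequency

$$\frac{2Q}{\Lambda_b+2Q}\ \le\ \varepsilon_{\min}\ \le\ \frac{2Q}{\Lambda_b-\frac12}. \tag{21}$$

### 3.3 Gates with microwaves and feed-forward

For one ion the preceding construction has $X=Y$ and applies exactly $\rho\,\sigma_z$. In case b) it also works with a nuclear spin, once microwaves have moved the qubit to the two stretched states. We use it in a teleported gate of the kind described by Eisert et al. (2000).

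Prepare two motional qubits in the state $\frac12\sum_m(-1)^{m_1m_2}|m_1m_2\rangle$. Apply the pulse to ion $j$ only in the branch $m_j=1$. Then measure both motional qubits in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$, with outcomes $o_j\in\{0,1\}$. For $\rho=1$, writing the spins as bits, the state $|s\rangle$ is multiplied by

$$\tfrac14\sum_m(-1)^{m_1m_2+m\cdot(s+o)}=\tfrac12(-1)^{(s_1+o_1)(s_2+o_2)} .$$

This is a CNOT up to known single-ion gates. For $\rho<1$ the overlap with the ideal state, before the measurement, is $[(1+\rho)/2]^2$ for every input. Hence $\varepsilon\le1-[(1+\rho)/2]^4\le4/(\sqrt Y+1)\le2/\Lambda_b$. Together with eq. (14), **for any nuclear spin and any ground-state encoding**,

$$\frac{2}{\Lambda_b}\Big(1-\frac4{\sqrt{\Lambda_b}}\Big)\ \le\ \varepsilon_{\min}\ \le\ \frac2{\Lambda_b}. \tag{22}$$

In case a) without nuclear spin, the same gate has error at most $\sqrt6\,\Gamma/\omega_f$, against the leading-order lower bound $2\Gamma/\omega_f$ of eq. (14).

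## 4 Bounds on $L$ for real ions

By eq. (20), the least errors of the all-optical NOT, CNOT and Toffoli gates are $\sqrt6$, $2\sqrt3$ and $3\sqrt2$ times $\Gamma/\omega_f$. The minimum emission probabilities of the gates analysed by Ozeri et al. (2007) exceed the first two values by factors of $3.6$ and about $10/\eta$. The Lamb–Dicke factor is thus a property of those gates. By eq. (14), microwaves, nuclear spin and feed-forward together can improve our CNOT by at most a further factor $\sqrt3$, to leading order.

At very low laser frequency $\Lambda_b$ grows without bound, in line with Moore et al. (2023). Eqs. (21) and (22) give the floor that remains at each fixed frequency.

For factoring we use the network of Vedral et al. (1996), with the counts given by Plenio & Knight: $80L^3$ CNOT, $80L^3$ Toffoli and $8L^3$ Fredkin gates. As they do, we neglect single-ion gates and lower orders in $L$. Writing each Fredkin gate as two CNOTs and a Toffoli gate gives

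$$\sum_{\rm gates}2Q=(192\sqrt2+176\sqrt3)L^3\approx576\,L^3 .$$

Suppose that the gates are all-optical, are executed one by one, and each have a no-emission evolution proportional to the ideal gate. By eq. (9) the probability of finishing without emission is at most $\prod(1+2Q/\Lambda)^{-1}\approx\exp(-576L^3/\Lambda)$. This falls to $1/e$ at

$$L_{\max}=(\Lambda/576)^{1/3}. \tag{23}$$

Conversely, each gate of Section 3 differs from the ideal one in operator norm by at most $1-\rho\approx Q/\Lambda$. At $L=L_{\max}$ these differences add up to about $1/2$, so the whole network has a fidelity of at least about $1/4$.

Table 1 lists values for case a). They are rough for the heavy ions, where $LS$ coupling with equal linewidths is only approximate and eq. (12) is preferable.

| Ion | Ca⁺ | Hg⁺ | Ba⁺ | Yb⁺ |
|---|---|---|---|---|
| $\Gamma/2\pi$ (MHz) | 22.5 | 54.7 | 20.1 | 19.7 |
| $\omega_f/2\pi$ (THz) | 6.68 | 273.4 | 50.7 | 99.8 |
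| $\Gamma/\Gamma_{\rm out}$ | 17 | 700 | 3 | 290 |
| Least CNOT error | $1.2\times10^{-5}$ | $6.9\times10^{-7}$ | $1.4\times10^{-6}$ | $6.8\times10^{-7}$ |
| Lower bound from leakage alone | $6.9\times10^{-7}$ | $9.9\times10^{-10}$ | $4.6\times10^{-7}$ | $2.4\times10^{-9}$ |
| $L_{\max}$ | 7.5 | 19 | 15 | 19 |

*Table 1. Limits for all-optical gates on Zeeman qubits driven through the P term. The atomic data are from Ozeri et al. (2007).*

For case c), Plenio & Knight take the squared coupling of a transition to be proportional to its linewidth divided by the cube of its frequency. Up to angular factors this gives

$$(\gamma\Gamma_D)^{-1/2}\approx\frac{\Delta}{\Gamma}\Big(\frac{\omega_P}{\omega_D}\Big)^{3/2},$$

where $\omega_P$ and $\omega_D$ are the two transition frequencies and $\Delta=\omega_P-\omega_D$. Their bound for a quadrupole transition scales as $(\eta\Delta/\Gamma)^{2/7}$. Eq. (23) shows that the optimum in their level scheme scales as $(\Delta/\Gamma)^{1/3}$ and contains no $\eta$. With their data for Ca⁺ it gives $L_{\max}\approx40$, against their values of $14$ for $\eta=1$ and $4$ for $\eta=0.01$.

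The restriction to gate-by-gate execution cannot be dropped. The map $|x,y\rangle\mapsto|x,y\oplus(a^x\bmod N)\rangle$ on $3L$ ions is itself a phase gate if the axes of the second register are rotated. It has $Q\le3L$, so its least error is $O(L/\Lambda)$. The final Fourier transform needs only measurements and $O(L)$ single-ion gates (Griffiths & Niu 1996). The motional network may be exponentially large, so this is not a practical algorithm. It does show that spontaneous emission alone, in this model, cannot exclude $L$ of order $\Lambda$.

## 5 Conclusions

We have replaced estimates for particular gates by bounds that hold for every pulse sequence. For Zeeman qubits the limit is set by the ratio of linewidth to fine-structure splitting, with the exact constant given in eq. (20). Eqs. (21) and (22) give the corresponding limits at each laser frequency, the latter for any ground-state encoding.

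The gates that reach these limits establish that the constants cannot be improved within the model. They are not proposals for present traps, since they need coherent superpositions of lit and dark positions and are slow. In Section 3.1, $\Omega\approx r_\downarrow\varepsilon/8$, which gives gate times of seconds for $r_\downarrow\sim10^6\,\mathrm s^{-1}$ and $\varepsilon\sim10^{-5}$.

Three questions remain open. With free microwave control and arbitrarily strong light, the CNOT constant is only known to lie between $2$ and $\sqrt6$. If harmless scattering is not counted, the least infidelity is only known to lie between the leakage bound and eq. (20). For qubits stored in a metastable transition we have no matching gate.

Finally, all our bounds concern physical gates. Error correction can handle leakage as well (Aliferis & Terhal 2007), and the values in Table 1 indicate how small the underlying errors can be made.
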